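\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\ra}{\Rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Torsionless modules and direct sums of ideals]{Domains whose torsionless modules\\ are direct sums of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the integral domains over which every torsionless module is a direct sum of ideals. They have finite character, their localizations are almost maximal with two-generated finitely generated ideals, and the failure of $h$-locality is governed by a forest.
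\end{abstract}

\maketitle

\section*{Introduction}

In what follows, $R$ is an integral domain different from its quotient field $K$, and $R'$ is its integral closure. Unless it is said to be prime, maximal or proper, an \emph{ideal} is a nonzero fractional ideal.

A module is \emph{torsionless} if it embeds in a finitely generated free module. We call $R$ a \emph{TD-domain} if each torsionless $R$-module is isomorphic to a direct sum of ideals. Dedekind domains are TD-domains by the theorem of Steinitz, and the problem of finding all the others has been approached from two sides.

For Noetherian rings the problem goes back to H. Bass \cite{B1, B2}, who related it to the existence of two generators for ideals and solved it for domains with finite normalization; see also Borevich and Faddeev \cite{BF}. After work of E. Matlis \cite{M1}, the assumption on the normalization was removed by D. Rush \cite{R1}. Haefner and Levy treated orders with zero divisors, where a condition on a graph appears \cite{HL}. Without the Noetherian hypothesis, even the finitely generated local case has been recorded as open: \'Alvarez, Herbera and P\v r\'\i hoda ask whether finitely generated torsion-free modules decompose over a local domain whose finitely generated ideals are two-generated \cite[Introduction]{AHP}.

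For valuation domains the problem goes back to I. Kaplansky \cite{K1}, and the relevant condition is almost maximality \cite{FS}. Matlis showed that all torsion-free modules of finite rank decompose over an intersection of two maximal valuation domains \cite{M2}. B. Olberding studied the decomposition of torsionless modules over almost maximal Pr\"ufer domains \cite{O1}, and he connected decompositions of a special canonical form with stability and divisoriality \cite{O2}. As far as we know, no description of arbitrary TD-domains has been given.

In this paper we give such a description. Join two distinct maximal ideals $M$, $N$ by one edge for each nonzero prime that is maximal among the primes contained in $M\cap N$, and let $\Gamma(R)$ be the resulting graph on $\Max(R)$. We prove (Theorem \ref{main}) that $R$ is a TD-domain if and only if the following conditions hold:
\begin{itemize}
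\item[(a)] for each $M\in\Max(R)$, the ring $R_M$ is almost maximal and its finitely generated ideals are two-generated;
\item[(b)] if $M$ is not an isolated vertex of $\Gamma(R)$, then $R_M$ is a valuation domain or a node (two valuation domains glued along their residue fields);
\item[(c)] $\Gamma(R)$ has no cycles, where a double edge counts as a cycle;
\item[(d)] $R$ has finite character.
\end{itemize}

The finiteness condition (d) is reached through an idea of S. Gabelli and G. Picozza \cite[Theorem 5.2]{GP}, who used it for Clifford regular domains (compare \cite{Baz}). If infinitely many pairwise comaximal stable ideals share a nonzero element, the sum of their endomorphism rings is a fractional overring in which they all become invertible. The TD property passes to this overring, and there the inverses of the ideals can be assembled into an indecomposable module of rank two.

In Section 1, we set up the terminology and collect some facts on linear compactness and on two-generated ideals.

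In Section 2, we pass to overrings and construct the overring just mentioned.

In Section 3, we show that a local domain is a TD-domain exactly when it satisfies (a) (Theorem \ref{local}). Along the way we answer the question of \cite{AHP} affirmatively (Proposition \ref{fg}).

Section 4 deals with the graph $\Gamma(R)$. We prove that (b) and (c) are necessary, and that together with (a) they are sufficient for semilocal domains (Theorem \ref{semilocal}).

Finally, in Section 5, we prove that TD-domains have finite character (Theorem \ref{FC}) and complete the classification. We then specialize to integrally closed and to $h$-local domains, and we show that paths of any finite length occur as $\Gamma(R)$.

\section{Preliminaries and notation}

For $R$-submodules $I$, $J$ of $K$ we write $(J:I):=\{q\in K;\ qI\sub J\}$ and $E(I):=(I:I)$. An overring is \emph{fractional} if it is an ideal of $R$. The domain $R$ has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals.

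Let $X$ be a finite-dimensional $K$-vector space. A \emph{lattice} in $X$ is an $R$-module $L$ such that $F\sub L\sub y^{-1}F$, for some free $R$-module $F$ spanning $X$ and some nonzero $y\in R$. Up to isomorphism, the lattices are the torsionless modules. Intersections with subspaces and images in quotient spaces are again lattices. Homomorphisms of lattices are identified with their $K$-linear extensions.

By a \emph{projection} we mean an idempotent endomorphism of $X$ of rank one. It has the form $v\otimes f\colon w\mapsto f(w)v$, where $f$ is a linear form and $f(v)=1$. A basis $v_1,\dots,v_n$ of $X$ is \emph{adapted} to $L$ if $L=\bigoplus (L\cap Kv_i)$, that is, if its coordinate projections preserve $L$. By induction on the rank, $R$ is a TD-domain if and only if each nonzero lattice is preserved by a projection.

A projection of $K^2$ has trace $1$ and determinant $0$. So, if its entries lie in a local ring, its reduction modulo the maximal ideal has two distinct eigenvalues and exactly two eigenlines. The standard basis of $K^2$ is denoted by $e_1,e_2$.

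A module is \emph{linearly compact} if each downward directed family of cosets of submodules has nonempty intersection. This property passes to submodules, quotients and extensions, and a linearly compact commutative ring is a finite product of local rings \cite{Z}. A local domain $R$ is \emph{almost maximal} if $R/yR$ is linearly compact for each nonzero $y\in R$ \cite{Br}.

We call an ideal \emph{directed} if it is a directed union of principal ideals. All the ideals of a valuation domain are directed.

\begin{lemma}\label{compact}
Let $R$ be an almost maximal local domain.
\begin{enumerate}
\item[(1)] A downward directed family of cosets $w_\al+L_\al$ in $X$ has nonempty intersection, provided that the $L_\al$ and $\bigcap L_\al$ are lattices in $X$.
\item[(2)] If $\{A_\al\}$ is a downward directed family of ideals with nonzero intersection $A$, and $B$ is a nonzero submodule of $K$, then $\bigcap(A_\al+B)=A+B$.
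\item[(3)] Let $H$ be a directed ideal, $L$ a lattice in $X$ and $\pi$ a linear map defined on $X$. If $Hw\sub\pi(L)$, there is $v\in X$ with $\pi(v)=w$ and $Hv\sub L$. Consequently, if $N\sub L$ is a lattice in $X$, each homomorphism $H\to L/N$ lifts to $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $L_\be/\bigcap L_\al$ is a subquotient of some $(R/yR)^n$.

(2) If $w\in\bigcap(A_\al+B)$, apply (1) to the sets $(w+B)\cap A_\al$, which are cosets of the ideals $B\cap A_\al$.

(3) For nonzero $z\in H$, the set $\{v\in\pi^{-1}(w);\ zv\in L\}$ is a coset of $z^{-1}(L\cap\ker\pi)$. These cosets form a downward directed family, to which (1) applies because $H$ is a fractional ideal. Given $\varphi\colon H\to L/N$, apply this to the lattice $\{(h,l)\in H\oplus L;\ \varphi(h)=l+N\}$ and its map onto $H$.
\end{proof}

A local domain has the \emph{$2$-generator property} if each finitely generated ideal can be generated by two elements. These can then be chosen from any finite set of generators. The next lemma is essentially known (see \cite{B2, R1, R2}); we include the short proof.

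\begin{lemma}\label{two}
Let $(R,M)$ be a local domain with the $2$-generator property.
\begin{enumerate}
\item[(1)] If $I=aR+bR$ is an ideal, then $I^2=zI$ for some $z\in\{a,b,a+b\}$. Moreover $I=zE(I)$ and $E(I)\sub R'$.
\item[(2)] $R'$ is a B\'ezout domain with at most two maximal ideals, and $R'/R$ is a uniserial $R$-module. In particular $\spec(R)$ is the union of at most two chains.
\item[(3)] $\theta\theta'\in R+R\theta+R\theta'$ for all $\theta,\theta'\in R'$.
\item[(4)] If $R'$ has two maximal ideals and $\theta\in R'$ lies in exactly one of them, then $R'=R+R\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two of $a^2,ab,b^2$ generate $I^2$. If neither $z=a$ nor $z=b$ works, then $ab=ra^2+sb^2$ with $r,s\in M$. For $z=a+b$ we get $za=(1+r)a^2+sb^2$ and $zb=ra^2+(1+s)b^2$, so that $zI=I^2$. In all cases $z^{-1}I$ is a ring, finite over $R$, and so it equals $E(I)$.

(2) $R'$ is B\'ezout by (1). A module-finite overring $E$ satisfies $\dim_{R/M}E/ME\leq2$, so it has at most two maximal ideals; hence the same holds for $R'$. If $\theta,\theta'\in R'$ and $I=R+R\theta+R\theta'$, then $1\notin MI$. Thus $I$ is generated by $1$ and one of $\theta,\theta'$.

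(3) By (2), $R[\theta,\theta']=R+R\eta$ for some $\eta$. Write $\theta=r+s\eta$ and $\theta'=r'+s'\eta$, and use $\eta^2\in R+R\eta$.

(4) Otherwise, by (2), $\theta=r+s\theta'$ with $r\in R$, $s\in M$ and $\theta'\in R'$. Then $r$ lies in exactly one maximal ideal of $R'$, which is impossible.
\end{proof}

If $R_M$ has the $2$-generator property, the one or two localizations of $(R_M)'$ at its maximal ideals are valuation domains, which we call the \emph{branches} of $M$ (or of $R_M$). We say that $R_M$ is a \emph{node} if it has two branches and $MR_M$ is the Jacobson radical of $(R_M)'$. In this case both branches have residue field $R/M$.

Suppose that all the $R_M$ have the $2$-generator property. Then the branches are the localizations of the Pr\"ufer domain $R'$ at its maximal ideals, so distinct branches are incomparable. Two branches $V$, $W$ are \emph{dependent} if $VW\neq K$; this is an equivalence relation. The edges of $\Gamma(R)$ will be called \emph{links}. By lying over and going up, two distinct maximal ideals are linked if and only if a branch of the first and a branch of the second are dependent.

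\section{Overrings}

\begin{prop}\label{over}
Rings of fractions and fractional overrings of a TD-domain are TD-domains.
\end{prop}
\begin{proof}
A lattice over a ring of fractions is extended from an $R$-lattice. A lattice over a fractional overring is itself an $R$-lattice.
\end{proof}

The following observation is due to Bass \cite{B1}; see also \cite{M1}.

\begin{prop}\label{bass}
A local TD-domain $(R,M)$ has the $2$-generator property.
\end{prop}
\begin{proof}
Suppose that $a_1,a_2,a_3$ generate an ideal minimally and set $a:=(a_1,a_2,a_3)$. Then $G:=R^3\cap Ka\sub MR^3$, so the lattice $R^3/G$ has rank two and needs exactly three generators. It is a direct sum of two ideals, and one of them must be principal. Hence some surjection $R^3\to R$ vanishes on $G$. This gives a relation $\sum r_ia_i=0$ with a unit coefficient, a contradiction.
\end{proof}

The next construction is the one in the proof of \cite[Theorem 5.2]{GP}. We use the fact that a domain has finite character if and only if no nonzero element lies in infinitely many pairwise comaximal finitely generated proper ideals (\cite[Corollary 4]{DZ}; see also \cite[Theorem 5.1(1)]{GP}).

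\begin{prop}\label{key}
Let $R$ be a TD-domain that does not have finite character. Then $R$ has a fractional overring $D$ which is a TD-domain and has an infinite sequence of pairwise comaximal proper invertible ideals $A_n$ containing a common nonzero element.
\end{prop}
\begin{proof}
Let $I_1,I_2,\dots$ be pairwise comaximal finitely generated proper ideals containing $x\neq0$, and set $D:=\sum E(I_n)$. Then $xD\sub\sum I_n\sub R$. A maximal ideal $M$ contains at most one $I_n$. If it contains none, $D_M=R_M$; if $I_n\sub M$, then $D_M=E(I_nR_M)$. Hence $D$ is a ring, integral over $R$, and it is a TD-domain by Proposition \ref{over}. The ideals $A_n:=I_nD$ are proper, pairwise comaximal and finitely generated. They are locally principal by Propositions \ref{over} and \ref{bass} and Lemma \ref{two}(1).
\end{proof}

We shall also need to approximate bases. An overring $B\neq K$ defines a topology on $K$, and so on $X$, in which the ideals of $B$ form a base of neighborhoods of zero.

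\begin{lemma}\label{approx}
Let $S$ be a semilocal domain with quotient field $K$, and let $y$ be a nonzero element of its Jacobson radical. Suppose that $\Max(S)$ is partitioned into classes so that no nonzero prime lies in maximal ideals of two different classes, and let $B_1,\dots,B_m$ be the corresponding semilocalizations of $S$.
\begin{enumerate}
\item[(1)] Given $w_1,\dots,w_m\in X$, there is $w\in X$ arbitrarily close to $w_j$ in the topology of $B_j$, for each $j$.
\item[(2)] Let $\Lambda$ be a $B_j$-lattice in $X$. Any family of vectors close enough, in the topology of $B_j$, to a given basis is the image of that basis under an automorphism of $\Lambda$ inducing the identity on $\Lambda/y\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $S/cS=\prod B_j/cB_j$ for each nonzero $c\in S$. Clear denominators and apply this to each coordinate.

(2) Use the given basis to write matrices, and choose a nonzero $c\in yS$ such that each matrix with entries in $cB_j$ maps $\Lambda$ into $y\Lambda$. The matrices congruent to the identity modulo $cB_j$ form a group, whose elements are automorphisms as required.
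\end{proof}

\section{The local case}

In this section $R$ is local, with maximal ideal $M$ and residue field $k$. We begin with finitely generated modules, for which no compactness is needed. The proof is in the spirit of \cite{BF} and serves as a model for the general case.

\begin{prop}\label{fg}
If $R$ has the $2$-generator property, each finitely generated torsion-free $R$-module is a direct sum of ideals.
\end{prop}
\begin{proof}
Let $L$ be a nonzero finitely generated lattice in $X$. First, $L$ contains a basis $v_1,\dots,v_n$ of $X$ with $L\sub\bigoplus R'v_i$. Indeed, take a nonzero linear form $f$. By Lemma \ref{two}(1) there is $v_1\in L$ with $f(v_1)R'=f(L)R'$, and so $R'L\cap Kv_1=R'v_1$. Now apply induction to the image of $L$ in $X/Kv_1$ and lift the resulting basis to $L$.

The coordinates of the elements of $L$ generate a finitely generated submodule of the uniserial module $R'/R$. So this submodule is generated by a single coordinate of a single element, say by $y_1$, where $y=\sum y_jv_j\in L$. Choose $t_j\in R$ with $y_j\in t_jy_1+R$ and set $v:=v_1+\sum_{j>1}t_jv_j$. Then $v$ and $y_1v$ belong to $L$, and the first coordinate form $f_1$ maps $L$ onto $R+Ry_1$. Thus $v\otimes f_1$ preserves $L$, and we conclude by induction.
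\end{proof}

\begin{prop}\label{am}
A local TD-domain is almost maximal.
\end{prop}
\begin{proof}
We first find an ideal $\omega$ and an element $\theta\notin\omega$ that belongs to every submodule of $K$ properly containing $\omega$. If $R=R'$, then $R$ is a valuation domain, and we take $\omega:=M$ and $\theta:=1$.

Otherwise choose $\theta\in R'\sm R$ and a submodule $\omega\supseteq R$ of $K$ maximal with respect to $\theta\notin\omega$. We have to check that $\omega$ is a fractional ideal. Let $d\in R$ be nonzero with $d\theta\in R$, and let $c\in\omega$. One of $1,\theta,dc$ is a combination of the other two, and it is not $\theta$. Suppose that $1=r\theta+sdc$ with $r,s\in R$. Then $r\theta\in\omega$, so $r\in M$. Writing $\theta^2=a+b\theta$ with $a,b\in R$, we get $(1-rb)\theta=ra+s(d\theta)c\in\omega$, a contradiction. Hence $d\omega\sub R+R\theta$.

Next, if $L$ is a lattice of rank two and $L\cap Ku=\omega u$, then $\omega u$ is a direct summand of $L$. Indeed, write $L=I_1w_1\oplus I_2w_2$. If $u$ is a multiple of $w_1$ or $w_2$ we are done, so we may assume $u=w_1+w_2$. Then $\omega=I_1\cap I_2$, which forces, say, $\omega=I_1\sub I_2$. Thus $L=\omega u\oplus I_2w_2$.

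It follows that $I=(\omega:(\omega:I))$ for each ideal $I$. To see this, let $c\notin I$. Since $(\omega+R\theta)/\omega\cong k$, there is a surjection $\varphi\colon I+Rc\to(\omega+R\theta)/\omega$ vanishing on $I$. The lattice
$$\{(a,b)\in(I+Rc)\oplus(\omega+R\theta);\ \varphi(a)=b+\omega\}$$
meets $Ke_2$ in $\omega e_2$. A complement of $\omega e_2$ is the graph of the multiplication by some $q\in K$. Then $qI\sub\omega$ and $qc\notin\omega$.

Finally let $\{t_\al+I_\al\}$ be a downward directed family of cosets in $R$, with $0\neq y\in\bigcap I_\al$. The modules $(\omega:I_\al)(e_1+t_\al e_2)\oplus\omega e_2$ form an upward directed family. Their union is a lattice, since $(\omega:I_\al)\sub y^{-1}\omega$, and it meets $Ke_2$ in $\omega e_2$. Let $e_1+te_2$ span the line of a complement. Then $(\omega:I_\al)(t_\al-t)\sub\omega$, so $t\in t_\al+I_\al$ for each $\al$.
\end{proof}

For the converse we replace the free submodule used in Proposition \ref{fg} by a direct sum of directed ideals.

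\begin{lemma}\label{pivot}
Assume that $R$ is almost maximal, and let $\Omega$ be a submodule of $K$ containing $R$ such that $\Omega/R$ is uniserial. Let $L_0=\bigoplus_{i=1}^nH_iv_i$ and $L$ be lattices in $X$, with each $H_i$ directed and $L_0\sub L\sub\Omega L_0$. Then some basis of $X$ is adapted to both $L_0$ and $L$.
\end{lemma}
\begin{proof}
Two elements of $\Omega H_i$ lie in $z\Omega$ for a common $z\in H_i$, so $\Omega H_i/H_i$ is uniserial. For $c\in\Omega H_i$ and $c'\in\Omega H_j$, define
$$(i,c)\geq(j,c')\quad\text{if}\quad c'\in(H_j:H_i)c+H_j.$$
This relation is reflexive and transitive. We show that it is total, and for this we may assume $cc'\neq0$. Suppose that $(i,c)\not\geq(j,c')$. The ideals $z^{-1}cH_j$, with $0\neq z\in H_i$, form a downward directed family with intersection $(H_j:H_i)c$. By Lemma \ref{compact}(2) there is such a $z$ with $c'\notin z^{-1}cH_j+H_j$, and we may also require $c\in z\Omega$. If $z'\in H_j$ and $c'\in z'\Omega$, then $c'/z'\notin R(c/z)+R$. Hence $c/z\in R(c'/z')+R$, and so $c\in z'^{-1}c'H_i+H_i$. By Lemma \ref{compact}(2) again, $(j,c')\geq(i,c)$.

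Let $f_i$ be the coordinate forms and $J_i:=f_i(L)$. Write $y_i:=f_i(y)$, and say that $i$ \emph{dominates} $y\in L$ if $(i,y_i)\geq(j,y_j)$ for all $j$. We claim that some index $i$ has the following property:
\begin{center}
for each $c\in J_i$ there is $y\in L$, dominated by $i$, with $c\in Ry_i+H_i$.
\end{center}
Otherwise choose, for each $i$, an element $c_i\in J_i$ for which this fails, and $y^{(i)}\in L$ with $y^{(i)}_i=c_i$. Let $(j,y^{(i)}_j)$ be a largest one among the $n^2$ pairs obtained from the coordinates of these vectors. Then $j$ dominates $y^{(i)}$, so $c_j\notin Ry^{(i)}_j+H_j$. By uniseriality $y^{(i)}_j\in Rc_j+H_j$, and so $(j,c_j)$ is also a largest pair. Thus $j$ dominates $y^{(j)}$, against the choice of $c_j$.

Say that $i=1$ has the property. Set $N:=\bigoplus_{j>1}(H_j:H_1)v_j$, so that $H_1(v_1+t)\sub L_0$ for all $t\in N$. For nonzero $c\in J_1$ let
$$T_c:=\{t\in N;\ c(v_1+t)\in L\}.$$
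Choose $y$ as in the claim, and $t_j\in(H_j:H_1)$ with $y_j\in t_jy_1+H_j$. Then $t:=\sum_{j>1}t_jv_j$ satisfies $y_1(v_1+t)\in L$, whence $t\in T_c$. So $T_c$ is a coset of $N\cap c^{-1}L$. If $c\in Rc'+H_1$, then $T_{c'}\sub T_c$; hence the $T_c$ form a chain. Since $J_1$ is a fractional ideal, Lemma \ref{compact}(1) gives an element $t$ common to all of them. The projection $(v_1+t)\otimes f_1$ preserves $L$ and $L_0$. We finish by induction, applied to their intersections with $\ker f_1$.
\end{proof}

\begin{lemma}\label{directed}
Assume that $R$ is almost maximal, has the $2$-generator property and has only one branch $V$. Then each ideal $J$ contains a directed ideal $H$ such that $VH=VJ$.
\end{lemma}
\begin{proof}
Let $\nu$ be the valuation of $V$. We start with three observations.

(A) \emph{If $0<g<g'$ are values not in $\nu(R)$, then $g'-g\in\nu(R)$.} Let $\nu(a)=g$ and $\nu(b)=g'$. If $\nu(c)>g$, then $a\notin R+Rc$, and so $c\in R+Ra$ by Lemma \ref{two}(2). In particular $b=r+sa$ with $r,s\in R$. We have $\nu(sa)\leq g'$, since otherwise $\nu(r)=g'$. Suppose that $\nu(sa)<g'$. Then $c:=b/s$ has value greater than $g$. So $c=r'+s'a$ with $r',s'\in R$, and $s'\in M$ because $a\notin R+Rc$. From $r+sa=sr'+ss'a$ we get $sa\in R$, hence $b\in R$, a contradiction. Thus $\nu(s)=g'-g$.

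(B) \emph{If the ideals of a chain $\{A_\al\}$ have nonzero intersection and each contains an element of value $\gamma$, then so does the intersection.} Let $V_\gamma$ and $V_\gamma^+$ consist of the elements of value $\geq\gamma$ and $>\gamma$. By the $2$-generator property, $\dim_kV_\gamma/V_\gamma^+\leq2$. So the images of the ideals $A_\al\cap V_\gamma$ in this space have a common nonzero element. Now apply Lemma \ref{compact}(2) with $B=V_\gamma^+$.

(C) \emph{Given $z_0\neq0$ and a value $\gamma$, the elements $z$ with $z_0\in zR$ and $\nu(z)\geq\gamma$ lie in one fractional ideal.} Fix a nonzero $y\in R$ with $\nu(y)\geq\nu(z_0)-\gamma$. If $z_0=mz$, then $y/m\in V$, so $y^2\in m^2R+myR\sub mR$ by Lemma \ref{two}(3). Hence $z\in y^{-2}z_0R$.

Order the value group by $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\nu(R)$. By (A), no three elements are pairwise incomparable. So the group is the union of two $\preceq$-chains, by Dilworth's theorem \cite{Di}. One of them meets $\nu(J\sm\{0\})$ in a subset that is coinitial for the usual order. Hence $\nu(J\sm\{0\})$ has a coinitial family $(\gamma_\al)$, indexed by an ordinal, with $\gamma_\al-\gamma_\be\in\nu(R)$ for $\al<\be$.

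We construct recursively elements $z_\al\in K$ of value $\gamma_\al$ with $z_\al R\sub z_\be R$ for $\al<\be$. The choice of $z_0$ is free. At a stage $\be>0$, the ideals $z_\al^{-1}R$ with $\al<\be$ form a chain. Each contains an element of value $-\gamma_\be$, and their intersection is nonzero by (C). By (B) the intersection contains an element of value $-\gamma_\be$, and we let $z_\be$ be its inverse.

By (C), $F:=\bigcup z_\al R$ is a fractional ideal. The chain $\{z_\al^{-1}J\}$ has intersection $(J:F)\neq0$, and each member contains an element of value $0$. By (B) there is $u\in(J:F)$ of value $0$. Take $H:=uF$.
\end{proof}

\begin{prop}\label{onebranch}
If $R$ is almost maximal, has the $2$-generator property and has only one branch $V$, then $R$ is a TD-domain.
\end{prop}
\begin{proof}
By Lemma \ref{pivot} with $\Omega=V$, it is enough to show that each lattice $L$ in $X$ contains a lattice $L_0=\bigoplus H_iv_i$, with the $H_i$ directed, such that $VL_0=VL$. Take a nonzero linear form $f$ and a directed ideal $H_1\sub f(L)$ with $VH_1=Vf(L)$. By Lemma \ref{compact}(3) there is $v_1$ with $f(v_1)=1$ and $H_1v_1\sub L$. Then $VL\cap Kv_1=VH_1v_1$. By induction, the image $\ol L$ of $L$ in $X/Kv_1$ contains $\bigoplus_{i>1}H_iw_i$, with the $H_i$ directed, generating $V\ol L$ over $V$. Lift each $w_i$ to a vector $v_i$ with $H_iv_i\sub L$. Then $VL_0$ contains $VL\cap Kv_1$ and maps onto $V\ol L$, so it equals $VL$.
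\end{proof}

Let $(V,\m)$ be a valuation domain and $\Lambda=\bigoplus I_iv_i$ a $V$-lattice. The space $I_i/\m I_i$ has dimension one if $I_i$ is principal, and it is zero otherwise. So an adapted basis \emph{induces} a decomposition of $\Lambda/\m\Lambda$ into lines. A decomposition into lines is \emph{compatible} with a subspace if the subspace is the sum of some of the lines.

\begin{cor}\label{val}
Let $(V,\m)$ be an almost maximal valuation domain and $\Lambda$ a $V$-lattice in $X$.
\begin{enumerate}
\item[(1)] For each lattice $N\sub\Lambda$ in $X$, some basis is adapted to both $N$ and $\Lambda$.
\item[(2)] Let $Y$ be a subspace of $X$. Each decomposition of $\Lambda/\m\Lambda$ into lines that is compatible with the image of $\Lambda\cap Y$ is induced by an adapted basis containing a basis of $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Decompose $N$ by Proposition \ref{onebranch} and apply Lemma \ref{pivot} with $\Omega=K$.

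(2) The image of $\Lambda$ in $X/Y$ is a direct sum of ideals, so $\Lambda\cap Y$ is a summand of $\Lambda$ by Lemma \ref{compact}(3). Write $\Lambda\cap Y=F_1\oplus G_1$, and a complement as $F_2\oplus G_2$, with $F_i$ free and $G_i$ a direct sum of nonprincipal ideals. Lift generators of the given lines to $F_1$ when they lie in the image of $\Lambda\cap Y$, and to $F_1\oplus F_2$ otherwise. We obtain a basis of $F_1\oplus F_2$, which we complete with adapted bases of $G_1$ and $G_2$.
\end{proof}

\begin{lemma}\label{twobranch}
Assume that $R$ is almost maximal, has the $2$-generator property and has two branches $V_1$, $V_2$. For each nonzero $y\in M$ we have $R'/yR'=V_1/yV_1\times V_2/yV_2$, and the maps $R\to V_i/yV_i$ are surjective. In particular $V_1$ and $V_2$ are independent and almost maximal.
\end{lemma}
\begin{proof}
By Lemma \ref{two}(4), $R'$ is finite over $R$. So $R'/yR'$ is a linearly compact ring with two maximal ideals, hence the product of its two localizations. If $\theta\in R'$ has image $(0,1)$, then $R'=R+R\theta$, and so $R\to V_1/yV_1$ is onto. The rest is clear.
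\end{proof}

\begin{theorem}\label{local}
The following conditions are equivalent for a local domain $R$:
\begin{itemize}
\item[(i)] $R$ is a TD-domain;
\item[(ii)] $R$ is almost maximal and has the $2$-generator property.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\ra$ (ii) by Propositions \ref{bass} and \ref{am}.

(ii) $\ra$ (i) By Proposition \ref{onebranch} we may assume that there are two branches. Let $L$ be a nonzero lattice and set $L':=R'L$ and $L_i:=V_iL$. Choose a nonzero $y\in M$ with $yL'\sub L$. By Lemma \ref{twobranch}, $L'/yL'=L_1/yL_1\times L_2/yL_2$, the $R$-submodules of the $i$-th factor are $V_i$-submodules, and $L/yL'$ maps onto both factors. By Goursat's lemma there are $V_i$-lattices $N_i$, with $yL_i\sub N_i\sub L_i$, and an identification $Y:=L_1/N_1=L_2/N_2$, such that $L$ consists of the elements of $L'$ whose two images in $Y$ agree.

It suffices to find projections $p_1$, $p_2$ such that $p_i$ preserves $L_i$ and $N_i$, and the two induce the same map on $Y$. Indeed, Lemma \ref{approx} for $S=R'$ then gives one projection that preserves each $L_i$ and acts on $L_i/yL_i$ as $p_i$ does. This projection preserves $L$.

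If $Y=0$, any projections preserving $L_1$ and $L_2$ will do. Otherwise, by Corollary \ref{val}(1), there is $p_1$ inducing an idempotent $\varepsilon$ of $Y$ whose image $Y_1$ is a nonzero quotient of two ideals of $V_1$. The endomorphisms of $Y_1$ lift to multiplications by Lemma \ref{compact}(3). So they form a quotient of an overring of $V_1$, which is a local ring. By Corollary \ref{val}(1) for $V_2$, the module $Y$ is also a finite direct sum of uniserial modules $I/N$, with $N\sub I$ ideals of $V_2$. Having a local endomorphism ring, $Y_1$ is isomorphic to a summand of one of these, hence to the whole of it. Thus there are maps $\al\colon Y\to I/N$ and $\be\colon I/N\to Y$ with $\al\be=1$ and $\be\al=\varepsilon$, where $N\neq I$.

Since $L_2$ is a direct sum of ideals, Lemma \ref{compact}(3) lifts $\al$ to a linear form $f\colon L_2\to I$, and $\be$ to a map $I\to L_2$, $c\mapsto cv$. The element $q:=f(v)\in E(I)$ satisfies $(1-q)I\sub N$. So $1-q$ is a nonunit of the local ring $E(I)$, and $q$ is a unit. Moreover $(q^{-1}-1)I\sub N$. Hence $p_2:=q^{-1}v\otimes f$ is a projection preserving $L_2$ and inducing $\varepsilon$ on $Y$.
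\end{proof}

\section{The semilocal case}

From now on, (a)--(d) are the conditions listed in the Introduction. A TD-domain satisfies (a), by Proposition \ref{over} and Theorem \ref{local}. The necessity of (b) and (c) rests on the following way of prescribing an eigenline.

\begin{lemma}\label{line}
Let $V\subsetneq O\neq K$ be valuation domains of $K$, let $\p$ be the maximal ideal of $O$ and $\kappa:=O/\p$. Let $F$ be a finitely generated $V$-module with $OF=O^2$, and let $u\in O^2\sm\p O^2$. Then each endomorphism of $F+Ou$ has entries in $O$, and $u$ is an eigenvector of it modulo $\p$.
\end{lemma}
\begin{proof}
The endomorphism preserves $O(F+Ou)=O^2$ and the largest $O$-submodule of $F+Ou$. The latter is $Ou+\p O^2$. In fact $\p O^2=\p F\sub F$, and the image of $F$ in $O^2/(Ou+\p O^2)\cong\kappa$ is finitely generated over $V/\p\neq\kappa$, so it contains no nonzero $\kappa$-subspace.
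\end{proof}

\begin{prop}\label{node}
A TD-domain satisfies condition {\rm(b)}.
\end{prop}
\begin{proof}
Let $M$ be linked to $N$, and assume that $R_M$ is not integrally closed. We must show that it is a node. After localizing, we may suppose that $\Max(R)=\{M,N\}$. Let $W$ be a branch of $N$ that is dependent with a branch of $M$. Then $O:=W_{R\sm M}$ is a valuation domain with $W\subsetneq O\neq K$. It contains $(R_M)'$, hence a branch $V$ of $M$, and $V\neq O$ because $W\not\sub V$. Therefore its maximal ideal $\p$ is a nonmaximal prime of $V$, and $M\not\sub\p$.

Fix a nonzero $x\in\p\cap R$ and let $Z$ be the sum of the ideals $z^{-1}R$, for $z\in R\sm M$ such that $x^2\in zR_N$. Then $x^2Z\sub R$ and $Z_M=R_M$. We claim that $WZ=O$. Given $w\in R\sm M$, Lemma \ref{two}(1) applied to $wR_N+xR_N$ gives $z\in\{w,x,w+x\}$ with $x^2\in zR_N$ and $zW=wW+xW=wW$. Here $z\neq x$, because $w$ is a unit of $O$. So $z\notin M$ and $w^{-1}\in WZ$, which proves the claim.

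Let $L_0\sub K^2$ be a finitely generated lattice with $OL_0=O^2$, and let $u\in L_0\sm\p O^2$. The lattice $L:=L_0+Zu$ satisfies $L_M=(L_0)_M$ and $WL=WL_0+Ou$. By Lemma \ref{line} we obtain:
\begin{equation}\label{force}
\text{some projection $e$ preserves $(L_0)_M$ and has $u$ as an eigenvector mod $\p$.}
\end{equation}

Let $\theta\in(R_M)'\sm R_M$. Consider the ring $E:=R_M+R_M\theta$ and its conductor $C:=(R_M:E)\sub MR_M$. Apply \eqref{force} to $L_0:=Re_1\oplus(R+R\theta)e_2$ and $u:=re_1+e_2$, where $r\in M\sm\p$. Write $e(e_1)=ae_1+te_2$ and $e(e_2)=ce_1+de_2$, so that $a\in R_M$, $t\in E$ and $c\in C$. From $a+d=1$ and $ad=ct\in C$ we see that $(d-a)^2=1-4ad$ is a unit of $R_M$. The eigenvector condition reads
$$c\equiv r(d-a+tr)\pmod\p,$$
and $d-a+tr$ is a unit of $V$. As $r\notin\p$, it follows that $cV=rV$. Since $r\in M\sm\p$ was arbitrary, $MV=CV$.

Suppose that $V$ is the only branch of $M$. Each $m\in MR_M$ has the form $c\theta'$, with $c\in C$ and $\theta'\in V$. By Lemma \ref{two}(3), $m\theta\in cR_M+c\theta R_M+mR_M\sub R_M$. This holds for all $\theta$, so $\p\sub MV\sub R_M$. Now apply \eqref{force} to $L_0:=R^2$ and $u:=m(e_1+\theta e_2)$, with $m\in M\sm\p$ chosen so that $u\in R^2$. Replacing $e$ by $1-e$ if necessary, we may assume that $e$ kills $e_1+\theta e_2$ modulo $\p$. Since $e$ has entries in $R_M$ and trace $1$, one of its rows $(a',b')$ contains a unit, and $a'+b'\theta\in\p$. If $b'$ is a unit, then $\theta\in R_M$. If it is not, then $a'+b'\theta$ is a unit of $V$. Both cases are impossible.

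So $M$ has a second branch $V'$. Take a nonzero $y\in(R_M:(R_M)')$ and, by Lemma \ref{twobranch}, choose $\theta$ congruent to $1$ modulo $yV$ and to $0$ modulo $yV'$. Then $E=(R_M)'$ and $y\in C$. For $m\in M$ we get $m\theta\in CV\cap CV'=C$, so $m\in C$. Thus $MR_M$ is an ideal of $E$. The algebra $E/MR_M$ has dimension two over $R/M$ and has two maximal ideals, so it is a product of fields. Hence $R_M$ is a node.
\end{proof}

\begin{remark}\label{links}
Assume (a) and (b). If $P$ is a nonzero prime contained in two maximal ideals $M$ and $N$, then $R_P$ is a valuation domain. By Lemma \ref{twobranch} it contains exactly one branch $V$ of $M$ and one branch $W$ of $N$, and $P$ is contained in the center of $VW$. So the links between $M$ and $N$ correspond bijectively to the dependent pairs $(V,W)$ of branches of $M$ and $N$.
\end{remark}

\begin{prop}\label{forest}
If $R$ is a TD-domain, no three distinct branches are dependent, and $\Gamma(R)$ has no cycles. In particular, {\rm(c)} holds and each maximal ideal is linked to at most two others.
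\end{prop}
\begin{proof}
Suppose that $V_1,V_2,V_3$ are distinct and dependent. They belong to three distinct maximal ideals, none of them isolated, and we may assume that $R$ has no others. By (b), $R'$ is finite over $R$. So its localization $B:=V_1\cap V_2\cap V_3$ is a TD-domain. The rings $V_iV_j$, $i\neq j$, are pairwise comparable. After renumbering, $O_1:=O_2:=V_1V_2$ is contained in $O_3:=V_1V_3=V_2V_3$. Set $u_1:=e_1$, $u_2:=e_2$, $u_3:=e_1+e_2$, and
$$\Lambda_i:=V_i^2+O_iu_i,\qquad L:=\Lambda_1\cap\Lambda_2\cap\Lambda_3.$$
Localization commutes with finite intersections, so $V_iL=\Lambda_i$. By Lemma \ref{line}, a projection preserving the $B$-lattice $L$ has entries in $O_1$, and has $u_i$ as an eigenvector modulo the maximal ideal of $O_i$. All these maximal ideals are contained in that of $O_1$. We get three eigenlines over the residue field of $O_1$, a contradiction.

Hence each branch takes part in at most one link. Suppose that $\Gamma(R)$ has a cycle, with vertices $M_1,\dots,M_m$, where $m\geq2$ and indices are read modulo $m$. We may assume that these are all the maximal ideals. Each $R_{M_j}$ is a node, and we can name the branches so that $M_{j+1}$ has branches $W_j$ and $V_{j+1}$, and $O_j:=V_jW_j\neq K$. For $V\in\{V_j,W_j\}$ set
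$$\Lambda_V:=V^2+O_ju_V,$$
where $u_V:=e_1$ if $V=W_1$, and $u_V:=e_2$ for all other branches. Then $U_V:=\Lambda_V/\m_V\Lambda_V$ has dimension one, $\m_V$ being the maximal ideal of $V$.

The lattice $L':=\bigcap\Lambda_V$ satisfies $VL'=\Lambda_V$ for each $V$. So $L'/JL'=\bigoplus U_V$, where $J$ is the Jacobson radical of $R'$. For each $j$ choose an $R/M_{j+1}$-line $Y_j$ in $U_{W_j}\oplus U_{V_{j+1}}$ that maps onto both summands. Let $L$ be the preimage of $\bigoplus Y_j$ in $L'$. It is an $R$-lattice and $R'L=L'$.

Let $e$ be a projection preserving $L$, hence each $\Lambda_V$. For $V\in\{V_j,W_j\}$, let $\kappa_j$ be the residue field of $O_j$. By Lemma \ref{line}, $e$ acts on $\kappa_j^2/\kappa_ju_V$ by a scalar $\varepsilon(V)\in\{0,1\}$. It acts by the same scalar on the subquotient $U_V$. Since $e$ preserves $Y_j$, we have $\varepsilon(W_j)=\varepsilon(V_{j+1})$ for all $j$. Also $\varepsilon(V_j)=\varepsilon(W_j)$ for $j\neq1$. On the other hand $\varepsilon(V_1)\neq\varepsilon(W_1)$, because these are the two eigenvalues of $e$ on $\kappa_1^2$. Going around the cycle we reach a contradiction.
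\end{proof}

For the converse we need to know how freely a lattice can be decomposed along a link. The next lemma refines the decomposition theorem of Matlis for intersections of two maximal valuation domains \cite{M2}.

\begin{lemma}\label{block}
Let $V$, $W$ be incomparable, dependent, almost maximal valuation domains, and let $\Lambda$ be a lattice over $V\cap W$. Set $U_V:=V\Lambda/\m_V\Lambda$ and $U_W:=W\Lambda/\m_W\Lambda$. There are subspaces $F_V\sub U_V$ and $F_W\sub U_W$ with the following property: any two decompositions of $U_V$ and $U_W$ into lines, compatible with $F_V$ and $F_W$, are induced by one basis adapted to $\Lambda$.
\end{lemma}
\begin{proof}
Let $O:=VW$, with maximal ideal $\p$ and residue field $\kappa$. Then $\ol V:=V/\p$ and $\ol W:=W/\p$ are independent almost maximal valuation domains of $\kappa$. Since $\p O\Lambda=\p\Lambda\sub\Lambda$, we can consider the $\kappa$-space $\ol X:=O\Lambda/\p\Lambda$ and its submodules $X_V:=V\Lambda/\p\Lambda$ and $X_W:=W\Lambda/\p\Lambda$. Let $D_V$ and $D_W$ be the largest $\kappa$-subspaces that they contain.

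A decomposition of $V\Lambda$ shows that $X_V$ is a direct sum of copies of $\kappa$ and ideals of $\ol V$. So $X_V/D_V$ is a $\ol V$-lattice in $\ol X/D_V$, and its reduction modulo $\m_V$ is $U_V$. Let $F_V$ be the image in $U_V$ of the intersection of this lattice with $(D_V+D_W)/D_V$. Define $F_W$ symmetrically.

Take decompositions as in the statement, and let $q:=\dim\ol X/(D_V+D_W)$. By Corollary \ref{val}(2), there are vectors $a_i\in D_W$ and $c_1,\dots,c_q\in\ol X$ whose images form a basis of $\ol X/D_V$ that is adapted to $X_V/D_V$ and induces the given decomposition of $U_V$. Symmetrically we obtain $b_i\in D_V$ and $c'_1,\dots,c'_q$. By Lemma \ref{approx} for $\ol V\cap\ol W$, we may replace $c_i$ and $c_i'$ by a common approximation, and so assume $c_i=c_i'$.

The $a_i$, the $b_i$, the $c_i$ and a basis of $D_V\cap D_W$ form a basis of $\ol X$. It contains bases of $D_V$ and of $D_W$, so its coordinate projections preserve $X_V$ and $X_W$.

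Finally, $O\Lambda$ is a direct sum of ideals of $O$, say $F\oplus G$ with $F$ free and $G$ a direct sum of nonprincipal ideals. Lift our basis of $\ol X$ to a basis of $F$ and add an adapted basis of $G$. The coordinate projections of the resulting basis preserve $O\Lambda$, $X_V$ and $X_W$. Hence they preserve $V\Lambda$, $W\Lambda$ and their intersection $\Lambda$, and they induce the given decompositions.
\end{proof}

\begin{theorem}\label{semilocal}
The following conditions are equivalent for a semilocal domain $R$:
\begin{itemize}
\item[(i)] $R$ is a TD-domain;
\item[(ii)] $R$ satisfies {\rm(a), (b)} and {\rm(c)}.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\ra$ (ii) has been proved above.

(ii) $\ra$ (i) Let $S$ be the intersection of $R'$ with the rings $R_M$, for $M$ isolated. Then $S_M=R_M$ if $M$ is isolated, and $S_M=(R_M)'$ otherwise. Three dependent branches would give a triangle in $\Gamma(R)$. So Lemma \ref{approx} applies to $S$, with the following semilocalizations, which we call \emph{blocks}: the rings $R_M$ with $M$ isolated, and the rings $V$ or $V\cap W$ given by the dependence classes of branches of the other maximal ideals. Each non-isolated node joins the two blocks that contain its branches. By (c) and Remark \ref{links}, the graph so obtained on the set of blocks has no cycles.

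Let $L$ be a lattice. For a branch $V$ of a non-isolated maximal ideal, set $U_V:=VL/\m_VL$. Let $F_V\sub U_V$ be given by Lemma \ref{block} if the block of $V$ has two branches, and let $F_V:=0$ otherwise.

Let $M$ be a non-isolated node with branches $V$, $V'$. Since $MR_M$ is the Jacobson radical of $(R_M)'$, the module $L_M$ is the preimage in $VL\cap V'L$ of an $R/M$-subspace $Y\sub U_V\oplus U_{V'}$. The diagram
$$F_V\longrightarrow U_V\longleftarrow Y\longrightarrow U_{V'}\longleftarrow F_{V'}$$
is a representation of a quiver of type $A_5$. By Gabriel's theorem \cite{Ga}, it is a direct sum of representations having dimension at most one at each vertex. This yields decompositions of $U_V$ and $U_{V'}$ into lines, compatible with $F_V$ and $F_{V'}$. We call two lines \emph{matched} if they come from the same summand. For the branches $V$ that do not belong to a node, choose any decomposition of $U_V$ compatible with $F_V$.

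By Theorem \ref{local}, Corollary \ref{val}(2) and Lemma \ref{block}, each block $B$ has a basis adapted to $BL$ that induces the chosen decompositions. For each node, the matching gives a partial bijection between the bases of the two blocks that it joins. As there are no cycles, we can number the bases, one block after another, so that matched lines always receive the same index.

By Lemma \ref{approx}, there is a single basis adapted to all the $BL$ and inducing the same numbered decompositions of all the $U_V$. Its coordinate projections preserve $L_M$ when $M$ is isolated or $R_M$ is a valuation domain. At a non-isolated node they act as $0$ or $1$ on each summand of the diagram above, so they preserve $Y$, and hence $L_M$. Therefore the basis is adapted to $L$.
\end{proof}

\section{The finite character}

We now use the overring of Proposition \ref{key}. Placing three directions around a limit point is a device of Pierce \cite{P}, familiar from the study of rings whose finitely generated modules are direct sums of cyclic modules \cite{Br2}. When we cannot arrange such a point, we use a limit of limits.

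The \emph{limit} of a sequence of primes $(P_n)$ along a nonprincipal ultrafilter $\mathcal U$ is the prime ideal $\{a;\ \{n;\ a\in P_n\}\in\mathcal U\}$.

\begin{theorem}\label{FC}
A TD-domain has finite character.
\end{theorem}
\begin{proof}
Otherwise, by Proposition \ref{key}, there is a TD-domain $D$ with pairwise comaximal proper invertible ideals $A_1,A_2,\dots$ containing an element $x\neq0$. Choose a maximal ideal $M_n\supseteq A_n$ and an element $t_n\in A_n$ generating $A_nD_{M_n}$. Partition the indices into infinite sets $N_1,N_2,\dots$. Let $P_j$ be a limit of $(M_n)_{n\in N_j}$, and choose a maximal ideal $Q_j\supseteq P_j$. Since the $A_n$ are finitely generated and pairwise comaximal, $P_j$ contains none of them.

\emph{Case 1: three of the $Q_j$ coincide}, say $Q:=Q_1=Q_2=Q_3$. Let $u_1:=e_1$, $u_2:=e_2$, $u_3:=e_1+e_2$, and
$$L:=D^2+\sum_{j=1}^3\sum_{n\in N_j}A_n^{-1}u_j,$$
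omitting the index $n$ with $A_n\sub Q$, if there is one. Then $D^2\sub L\sub x^{-1}D^2$ and $L_Q=D_Q^2$. Let $e$ be a projection preserving $L$. There is $s\in D\sm Q$ such that $se$ has entries in $D$. Let $n\in N_j$ be an index in the sum with $s\notin M_n$. Then $e$ has entries in $D_{M_n}$ and preserves $D_{M_n}^2+t_n^{-1}D_{M_n}u_j$, so that $\det(u_j,se(u_j))\in M_n$. As $s\notin P_j$, passing to the limit gives $\det(u_j,se(u_j))\in P_j\sub Q$. Thus $e$ has three eigenlines modulo $Q$, a contradiction.

\emph{Case 2: no three of the $Q_j$ coincide.} Let $Q$ be a maximal ideal containing a limit of $(P_j)$. Omitting again the possible index with $A_n\sub Q$, set
$$L_1:=D^2+\sum_nA_n^{-2}(e_1+t_ne_2),\qquad L:=L_1\cap(D_Qe_1\oplus x^2D_Qe_2).$$
Then $x^2D^2\sub L\sub x^{-2}D^2$ and $L_Q=D_Qe_1\oplus x^2D_Qe_2$. If a prime $P$ lies in a maximal ideal that is neither $Q$ nor linked to $Q$, then $D_QD_P=K$, and so $L_P=(L_1)_P$. By Proposition \ref{forest}, this applies to all but finitely many of the $P_j$ and of the $M_n$.

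Let $e$ be a projection preserving $L$, with $e(e_1)=ae_1+ce_2$ and $e(e_2)=be_1+de_2$. Looking at $L_Q$, we find $s\in D\sm Q$ with $sc\in x^2D$. Choose $j$ such that $s\notin P_j$ and $L_{P_j}=(L_1)_{P_j}=D_{P_j}^2$. Then there is $s'\in D\sm P_j$ such that $s'e$ has entries in $D$. Now choose an index $n\in N_j$ occurring in the sum, such that $ss'\notin M_n$ and $L_{M_n}=(L_1)_{M_n}$.

Write $T:=D_{M_n}$, $t:=t_n$ and $u:=e_1+te_2$. The entries of $e$ lie in $T$, and $c\in x^2T\sub t^2T$. Since $e$ preserves $T^2+t^{-2}Tu$, we have
$$\det(u,e(u))=c+(d-a)t-bt^2\in t^2T.$$
Hence $d-a\in tT$. So, modulo $M_n$, the projection $e$ is triangular with equal diagonal entries. This is again a contradiction.
\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent for a domain $R$:
\begin{itemize}
\item[(i)] Each torsionless $R$-module is isomorphic to a direct sum of ideals;
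\item[(ii)] $R$ has finite character; each $R_M$, $M\in\Max(R)$, is almost maximal and has the $2$-generator property; $\Gamma(R)$ has no cycles; and $R_M$ is a valuation domain or a node whenever $M$ is not isolated in $\Gamma(R)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\ra$ (ii) follows from Propositions \ref{over}, \ref{node} and \ref{forest} and Theorems \ref{local} and \ref{FC}.

(ii) $\ra$ (i) Let $L$ be a lattice of rank $n\geq2$. We may assume that $xR^n\sub L\sub R^n$ for a nonzero nonunit $x$. Let $S$ be the semilocalization of $R$ at the maximal ideals containing $x$, and let $A:=R[1/x]$. Checking locally, we see that $R=S\cap A$ and $L=SL\cap A^n$.

The ring $S$ inherits (a), (b) and (c), so a projection $e$ preserves $SL$ by Theorem \ref{semilocal}. Its entries lie in $S[1/x]$. This ring is semilocal, because $\spec(S)$ is a finite union of chains. Hence $e=v\otimes f$, where $v$ and $f$ have coefficients in $S[1/x]$. Multiply $v$ and $f$ by elements of $R$ that are units of $S$, and by opposite powers of $x$. We may then assume that $v\in A^n$, that $f$ has coefficients in $R$, that $\lambda:=f(v)\in R$ is comaximal with $x$, and that $f(SL)v\sub SL$.

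Set $I:=f(SL)\cap A$. Then $f(L)\sub I\sub R$ and $Iv\sub L$. For large $k$ we have $x^kv\in L$, so $\lambda x^k\in f(L)$ and $x^k\in I$.

We claim that some $v'\in v+xR^n$ is unimodular over $A$. First change the first coordinate so that it is nonzero. By finite character and Lemma \ref{two}(2), the primes of $A$ containing this coordinate form finitely many chains. So it lies in only finitely many maximal ideals of $A$, and none of these contains $x$. By prime avoidance for cosets \cite[Theorem 124]{K2}, applied in $R$ after multiplying by a power of $x$, we can change the second coordinate by an element of $xR$ so that it avoids all of them. This proves the claim.

Now $Iv'\sub Iv+xR^n\sub L$, and $f(v')\in\lambda+xR$ is comaximal with $x$. By the claim there is a linear form $g$ with coefficients in $R$ such that $g(v')$ is a power of $x$. Both $f$ and $x^kg$ map $L$ into $I$, and some $R$-linear combination $h$ of them satisfies $h(v')=1$. The projection $v'\otimes h$ preserves $L$.
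\end{proof}

\begin{cor}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is an integrally closed TD-domain;
\item[(ii)] $R$ is a Pr\"ufer domain of finite character, each $R_M$ is almost maximal, and each nonzero prime lies in at most two maximal ideals.
\end{itemize}
\end{cor}
\begin{proof}
An integrally closed local domain with the $2$-generator property is a valuation domain, by Lemma \ref{two}(2). In a Pr\"ufer domain, two links at the same maximal ideal are comparable primes. So (c) holds if and only if no nonzero prime lies in three maximal ideals.
\end{proof}

Recall that $R$ is \emph{$h$-local} if it has finite character and each nonzero prime lies in only one maximal ideal, that is, $\Gamma(R)$ has no edges.

\begin{cor}
An $h$-local domain is a TD-domain if and only if each $R_M$ is almost maximal and has the $2$-generator property.
\end{cor}

A Noetherian domain that locally has the $2$-generator property is one-dimensional, hence $h$-local, and its proper quotients are Artinian. So in the Noetherian case we recover the theorem of Bass and Rush. We end by showing that the graph condition is not vacuous.

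\begin{example}
The field $\mathbb C$ is isomorphic to the Hahn series field $\mathbb C((t^{\mathbb Q}))$. So it has a maximal valuation domain $\ol V$ of rank one with residue field $\mathbb C$. An automorphism of $\mathbb C$ sending $t$ to $t^{-1}$ carries $\ol V$ to a second one, $\ol W$, independent of the first. For $j=1,\dots,m$, let $V_j$ and $W_j$ be the preimages of $\ol V$ and $\ol W$ in $\mathbb C[X]_{(X-j)}$ under evaluation at $j$. These valuation domains are almost maximal, because $\mathbb C$ is linearly compact over $\ol V$ and over $\ol W$.

Identify all their residue fields with $\mathbb C$. Let $R$ be the ring of those elements of $\bigcap_j(V_j\cap W_j)$ that have the same residue at $W_j$ and at $V_{j+1}$, for $1\leq j<m$. The localizations of $R$ at maximal ideals are $V_1$, $W_m$ and $m-1$ rings $T$ glued from the independent pairs $W_j$, $V_{j+1}$.

Each finitely generated ideal $I$ of such a $T$ contains a generator $z$ of $IT'$, because the residue field is infinite. As $T'/T$ is simple, $I=zT$ or $I=zT'$. So $T$ has the $2$-generator property and is a node. It is almost maximal, since it maps onto every proper quotient of each of its branches. The graph $\Gamma(R)$ is a path with $m$ edges, and $R$ is a TD-domain that is not $h$-local.

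If $m\geq2$ and we also identify the residues at $W_m$ and $V_1$, the graph becomes a cycle. We obtain a semilocal domain that is not a TD-domain, although all its localizations at maximal ideals are.
\end{example}

\end{document}
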